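\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\title{Recognizing Symmetric Modal Logics Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\md}[1]{\mathsf{md}(#1)}
\newcommand{\logic}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\K}{\logic{K}}
\newcommand{\KB}{\logic{KB}}
\newcommand{\KDB}{\logic{KDB}}
\newcommand{\KTB}{\logic{KTB}}
\newcommand{\Sfive}{\logic{S5}}
\newcommand{\Triv}{\logic{Triv}}
\newcommand{\Ver}{\logic{Ver}}
\newcommand{\Fm}{\logic{Fm}}
\newcommand{\cl}[1]{\mathcal K_{#1}}
\newcommand{\dead}{\mathcal I}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Ax}[1]{\ensuremath{\mathrm{Ax}(#1)}}
\newcommand{\Der}[1]{\ensuremath{\mathrm{Der}(#1)}}

\newcommand{\decisionproblem}[3]{
\medskip
\begin{tabular}{ll}
\textit{Problem:} & #1 \\
\textit{Input:} & #2 \\
\textit{Question:} & #3
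\end{tabular}
\medskip
}

\begin{document}

\maketitle

\begin{abstract}
Modal logics are usually specified by adding axioms to a basic system. It is known which extensions of \K\ can be recognized algorithmically from their axioms. We settle this question for the symmetric systems \KB, \KDB, and \KTB: We show that over each of them, only two to four explicitly listed logics can be recognized. For instance, no algorithm tells whether a given axiom turns \KTB\ into \Sfive. We also show that decidability, Kripke completeness, the finite model property, tabularity, interpolation, and first-order definability are undecidable properties of symmetric logics.
\end{abstract}

\section{Introduction}

Much of the work on a modal logic consists of finding out whether it is complete, whether it is decidable, and whether it coincides with a logic that is already known. Thomason~\cite{Tho82} proved that the first of these tasks cannot be automated, and Chagrov~\cite{Cha90,Cha02} developed a method that gives the same result for most standard properties. See \cite[Chapter 17]{CZ97} and \cite{WZ07} for surveys.

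What can be computed depends on the basic system to which the axioms are added. For example, coincidence with a fixed consistent tabular logic is undecidable over \K, but decidable over \logic{K4}. Two classification problems arise for each basic system. One is to determine the logics that can be recognized from their axioms. The other is to determine the \emph{decidable formulas}, those for which we can decide whether they follow from a given axiom. Chagrov and Zakharyaschev~\cite[Problem 17.3]{CZ97} ask whether being a decidable formula is itself decidable. Over \K, these problems are solved~\cite{WZ07,Tak25}.

We solve them for the symmetric systems \KB, \KDB, and \KTB. The Brouwerian logic \KTB\ is the logic of reflexive undirected graphs, and it is close to a case where the problems are easy: Adding transitivity gives \Sfive, all of whose extensions are decidable and can be recognized. The extensions of \KTB\ have been studied in some detail~\cite{Miy07a,Miy07b,Kos09,KM09,KKMS18}. To the best of our knowledge, it was nevertheless unknown whether completeness, decidability, or tabularity can be decided for them.

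Undecidability proofs in this area need formulas that name particular worlds, so that the axioms can describe a computation. The names usually come from dead ends or from the direction of a transitive relation. A reflexive symmetric frame offers neither, and all variable-free formulas are trivial on it. Section~\ref{sect:previous} discusses the consequences for the known constructions.

We will show that names can instead be extracted from a counterexample. For every formula $\varphi$, apart from a few explicit cases, there is a symmetric frame in which $\varphi$ is not valid and \emph{every} valuation refuting $\varphi$ singles out the same world. Section~\ref{sect:main} states the resulting classification, Section~\ref{sect:overview} outlines the proof, and the remainder of Section~\ref{sect:proof} gives the details.

\section{Preliminaries}\label{sect:preliminaries}

Formulas are built from variables with the Boolean connectives and $\Diamond$, and $\Box$ stands for $\neg\Diamond\neg$. We write $\md\varphi$ for the modal depth of $\varphi$. All logics are normal, and $L\oplus\varphi$ is the least logic containing $L$ and $\varphi$. We use
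\[
\KB=\K\oplus(p\to\Box\Diamond p),\quad \KDB=\KB\oplus\Diamond\top,\quad \KTB=\KB\oplus(p\to\Diamond p).
\]
Throughout, $L_0$ is one of these three logics. They are decidable and have the finite model property. We also need the two maximal consistent logics $\Triv=\KTB\oplus(p\to\Box p)$ and $\Ver=\KB\oplus\Box\bot$, and the inconsistent logic \Fm. For standard notions and facts we refer to~\cite{BRV01,CZ97}.

A \emph{frame} or \emph{Kripke frame} is a nonempty set $W$ of worlds with a binary relation, which in this paper is always symmetric. Hence a frame is an undirected graph that may have loops. The \emph{$L_0$-frames} are all frames for \KB, the serial ones for \KDB, and the reflexive ones for \KTB. We denote by $\dead$ the frame with one irreflexive world, and by $\cl j$ the reflexive clique with $j$ worlds. The distance of two worlds is $d(x,y)$, and $B(x,i)=\set{y\mid d(x,y)\le i}$. We abbreviate
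\[
\dia i\chi=\chi\vee\Diamond\chi\vee\dots\vee\Diamond^i\chi,\qquad [i]\chi=\neg\dia i\neg\chi .
\]
Thus $[i]\chi$ holds at $x$ if and only if $\chi$ holds throughout $B(x,i)$.

A \emph{p-morphism} $f$ maps the successors of each world $x$ onto the successors of $f(x)$. It follows that $f(B(x,i))=B(f(x),i)$. A \emph{general frame} is a frame with a family of \emph{admissible} sets of worlds that is closed under the Boolean operations and $\Diamond$. A formula is valid in it if it is true everywhere whenever all variables have admissible values. By the canonical model construction, a formula belongs to $L_0\oplus\psi$ if and only if it is valid in all connected general frames that are based on $L_0$-frames and validate $\psi$. A logic is \emph{Kripke complete} if it contains every formula valid in all of its Kripke frames.

For fixed $L_0$, a fixed logic $L=L_0\oplus\varphi$ gives rise to two problems:

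\decisionproblem{\Ax L, the \emph{axiomatization problem} for $L$}{A formula $\psi$}{Is $L_0\oplus\psi=L$?}

\decisionproblem{\Der\varphi}{A formula $\psi$}{Is $\varphi\in L_0\oplus\psi$?}

The formula $\varphi$ is \emph{decidable over $L_0$} if \Der\varphi\ is decidable. A property $P$ of logics is \emph{decidable over $L_0$} if the set $\set{\psi\mid L_0\oplus\psi\text{ has }P}$ is decidable. The following logics are called \emph{exceptional}:
\begin{center}
\begin{tabular}{l@{\quad}l}
over \KB: & \KB, \KDB, \Ver, \Fm;\\
over \KDB: & \KDB, \Fm;\\
over \KTB: & \KTB, \Triv, \Fm.
\end{tabular}
\end{center}
We will prove that both problems are decidable for the exceptional logics and undecidable for all others.

\section{Relation with previous work}\label{sect:previous}

The closest earlier result is the classification over \K: The axiomatization problem for $\K\oplus\varphi$ is decidable if and only if this logic is inconsistent or a union of splittings. This is stated in~\cite[Section 17.6]{CZ97} and proved in~\cite[Theorem 7]{WZ07}, by combining Chagrov's method with a construction of Blok~\cite{Blo78}. Takahashi~\cite{Tak25} observed that the same condition characterizes the decidable formulas, and proved that it is decidable. For transitive tense logics, Chagrov and Shehtman~\cite{CS95} showed that tabularity is undecidable, and Chen and Takahashi~\cite{CT26} recently did so for completeness, decidability, and many other properties.

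None of this implies our results. Undecidability of a property passes from a basic system to weaker ones, but not to stronger ones. Nor can the frames in these proofs simply be made symmetric. The proofs over \K\ and in~\cite{CT26} name worlds by variable-free formulas, and those for extensions of \logic{K4} and \logic{S4}~\cite{Cha90,CZ93} depend on transitivity.

We do use the outline of Chagrov's method: All new axioms are conditional on a failure of $\varphi$, and they are contradictory exactly if an instance of an undecidable problem is positive. We also use the familiar coding of word problems by compositions of modal operators (see, e.g.,~\cite{CS95}), and incompleteness arguments based on finite and cofinite sets, which go back to Thomason~\cite{Tho72}. The new part is the way in which names are obtained.

Over \KTB, Miyazaki~\cite{Miy07a} proved that $\cl2$ splits the lattice of extensions, which is Lemma~\ref{lemma:tests}(3) below. Kowalski and Miyazaki~\cite{KM09} proved that $\cl1$ and $\cl2$ are the only frames that do so. Our classification over \KTB\ therefore has the same form as the one over \K. The use of graphs with very few p-morphic images has precedents in~\cite{KM09,KKMS18}, and long unfoldings of a counterexample are used for tense logics in~\cite{Che25}. We need such graphs to contain both an arbitrary counterexample and an undecidable problem, and to have a name that is independent of the valuation. Individual symmetric logics that are incomplete~\cite{Miy07b,Kos09} or undecidable~\cite{KSS12} were known before.

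\section{Main Result}\label{sect:main}

Every logic that is not exceptional is algorithmically indistinguishable from logics that are both undecidable and incomplete:

\begin{theorem}\label{theorem:main}
Let $L_0\in\set{\KB,\KDB,\KTB}$, and let $L=L_0\oplus\varphi$.
\begin{enumerate}
\item If $L$ is exceptional over $L_0$, then \Ax L and \Der\varphi\ are decidable.
\item Otherwise, there are an undecidable set $U$ of words and a computable map $w\mapsto\psi_w$ such that the logics $L_w=L_0\oplus\psi_w$ satisfy the following. If $w\in U$, then $L_w=L$. If $w\notin U$, then $L_w$ is an undecidable proper sublogic of $L$ with the same Kripke frames as $L$, and hence is Kripke incomplete.
\end{enumerate}
\end{theorem}

In the second case, $w\mapsto\psi_w$ reduces $U$ to both \Ax L and \Der\varphi. By the first case, we can test whether a logic is exceptional. This answers the question of Chagrov and Zakharyaschev for the three systems:

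\begin{corollary}
Over each of \KB, \KDB, and \KTB, the following are equivalent: \Ax{L_0\oplus\varphi} is decidable; $\varphi$ is a decidable formula; $L_0\oplus\varphi$ is exceptional. It is decidable whether a given $\varphi$ satisfies these conditions.
\end{corollary}

We also obtain an analogue of Rice's theorem.

\begin{corollary}\label{corollary:rice}
Let $P$ be a property such that every finitely axiomatizable extension of $L_0$ with $P$ is decidable or Kripke complete. Then $P$ is decidable over $L_0$ if and only if all these extensions are exceptional. In particular, decidability, Kripke completeness, the finite model property, tabularity, local tabularity, and canonicity are undecidable over \KB, \KDB, and \KTB.
\end{corollary}

Indeed, if all finitely axiomatizable logics with $P$ are exceptional, then $P$ is a finite union of decidable problems. If some other $L=L_0\oplus\varphi$ has $P$, then $L_w$ has $P$ exactly for $w\in U$. The logic of $\cl2$ is such an $L$ for each of the listed properties.

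Three further properties are treated separately. Recall that a logic is \emph{Halld\'en complete} if, whenever it contains a disjunction of two formulas without common variables, it contains one of them.

\begin{theorem}\label{theorem:further}
Craig interpolation, Halld\'en completeness, and first-order definability of the class of Kripke frames are undecidable over \KB, \KDB, and \KTB.
\end{theorem}

\section{Proof of the main result}\label{sect:proof}

\subsection{The word problem for a group}\label{sect:overview}

Our reduction starts from the following theorem of Novikov~\cite{Nov55} and Boone~\cite{Boo59}.

\begin{theorem}
There is a finitely presented group with an undecidable word problem.
\end{theorem}

Fix such a group $\Gamma$. Let $a_1,\dots,a_k$ be its generators together with their inverses, and let $U$ be the set of words over these letters that represent the identity. There is a finite set $\Delta\subseteq U$ such that a word is in $U$ if and only if it can be turned into the empty word $\varepsilon$ by inserting and deleting members of $\Delta$.

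Since $\Gamma$ is countably infinite, we identify it with $\mathbb N$ by an arbitrary bijection. For $1\le i\le k$, let $g_i\colon\mathbb N\to\mathbb N$ be left multiplication by $a_i$. Let $g_0$ be the successor function of $\mathbb N$, which is unrelated to the group. Each $g_i$ is injective and has cofinite range.

The axiom $\psi_w$ will have the form $\varphi\vee\alpha$, so that $L_w\subseteq L$. The formula $\alpha$ says that the model contains an action of $\Gamma$ in which $w$ moves something. For $w\in U$ this is impossible, so $\varphi$ follows. For $w\notin U$ we need a general frame that refutes $\varphi$ and satisfies $\alpha$ whenever $\varphi$ fails. It is obtained as follows:

\begin{enumerate}
\item We join a counterexample to $\varphi$ and a graph describing $g_0,\dots,g_k$ to a central world, the \emph{hub}. The hub also carries several pendant paths.
\item Given a valuation, we identify all worlds that no formula distinguishes. The short pendant paths ensure that the quotient is either too small to refute $\varphi$, or preserves the longest path. In the second case, the tip of that path is not identified with any other world.
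\item By compactness, a fixed finite set of formulas suffices to isolate the tip. From these we build one formula that names the hub under every valuation refuting $\varphi$. This name lets us tell the parts of the frame apart and follow undirected edges in a chosen direction.
\item We admit only sets that are finite or cofinite in each part. Then $\alpha$ can include a statement about $g_0$ that is false once all sets are available, which gives incompleteness.
\end{enumerate}

\subsection{The exceptional logics}

We first deal with the decidable cases. The first two parts of the next lemma are variants of Makinson's theorem~\cite{Mak71}, and the third is due to Miyazaki~\cite{Miy07a}. We include the short proofs.

\begin{lemma}\label{lemma:tests}
For every formula $\psi$,
\begin{enumerate}
\item $\Box\bot\in\KB\oplus\psi$ if and only if $\psi$ is not valid in $\cl1$,
\item $\Diamond\top\in\KB\oplus\psi$ if and only if $\psi$ is not valid in $\dead$,
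\item $p\to\Box p\in\KTB\oplus\psi$ if and only if $\psi$ is not valid in $\cl2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, the named frame refutes the formula on the left, which gives ``only if.'' For the converse, note that a connected frame is either $\dead$ or serial. This proves the second part. In a serial frame, valuations with values $\emptyset$ and $W$ behave like valuations on $\cl1$, which proves the first.

For the third part, let $\psi$ be false at a world of a model on $\cl2$, and let $t=\md\psi$. Consider a reflexive general frame that refutes $p\to\Box p$ when $p$ has the value $X$. Then $D=X\cap\Diamond\neg X$ is nonempty. The set $Y$ of worlds whose distance from $D$ is even and at most $t$ is admissible.

Every world at distance $i<t$ from $D$ has a successor in $Y$ and a successor outside $Y$. For $i>0$, take the world itself and a neighbor at distance $i-1$. For $i=0$, take the world itself and a neighbor outside $X$. Map $Y$ to the world of $\cl2$ where $\psi$ is false, map the rest to the other world, and pull back the valuation. By induction, this map preserves truth values of formulas of depth at most $t-i$ at worlds of distance $i$ from $D$. Hence the general frame refutes $\psi$. \qed
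\end{proof}

Every exceptional logic is obtained from $L_0$ by adding one of $\top$, $\Diamond\top$, $\Box\bot$, $\Diamond\top\wedge\Box\bot$, and $p\to\Box p$, the last one only for $L_0=\KTB$. Since $L_0$ is finitely axiomatizable over \KB, the lemma lets us decide whether such a logic is contained in $L_0\oplus\psi$. The reverse inclusion is decidable because all exceptional logics are decidable. This proves the first part of Theorem~\ref{theorem:main}. The remaining formulas are described by the following condition.

\begin{definition}
A formula $\varphi$ is \emph{hard} over \KTB\ if it is valid in $\cl2$ and $\varphi\notin\KTB$. It is \emph{hard} over \KB\ and over \KDB\ if it is valid in $\cl1$ and $\varphi\notin\KDB$.
\end{definition}

\begin{lemma}\label{lemma:hard}
If $L=L_0\oplus\varphi$ is not exceptional, then $\varphi$ is hard over $L_0$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is not hard, and apply Lemma~\ref{lemma:tests}. For $L_0=\KTB$, either $L=\KTB$, or $L$ contains \Triv\ and so is \Triv\ or \Fm. For $L_0=\KDB$, either $L=\KDB$, or $L$ contains $\Box\bot$ and is \Fm.

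Let $L_0=\KB$. If $\varphi$ is not valid in $\cl1$, then $L$ is \Ver\ or \Fm. Otherwise $\varphi\in\KDB$. If $\varphi$ is also valid in $\dead$, it is valid in all connected frames, so $L=\KB$. If not, then $\Diamond\top\in L$, so $L=\KDB$. \qed
\end{proof}

From now on, we fix $L_0$ and a formula $\varphi$ that is hard over $L_0$. Note that in all three cases, $\varphi$ is valid in $\cl1$.

\subsection{Encoding the group: The frame}

We begin with a counterexample to $\varphi$ that can be attached to a larger frame. Let $t=\md\varphi$. Since $\varphi$ is hard, it is false at some world $x_0$ of a finite serial model $M$, which we choose reflexive if $L_0=\KTB$. Let $A$ be the finite tree of all walks $(x_0,x_1,\dots,x_i)$ in $M$ with $i\le t$. We call $i$ the \emph{depth} of such a node, and denote the root $(x_0)$ by $x_*$. Each node is adjacent to its one-step extensions. If $L_0=\KTB$, every node also has a loop; otherwise none has. By seriality, $A$ has a node of depth $t$.

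Let $c=k+6$, $n=c+2t+4$, and $m=2n-1$.

\begin{definition}\label{def:frame}
The frame $F$ consists of the following parts.
\begin{enumerate}
\item A world $h$, the \emph{hub}.
\item For each $j\in\set{1,\dots,c+1}\cup\set{n-1,n}$, a path $h,b_{j,1},\dots,b_{j,j}$ with $j$ new worlds, called \emph{path $j$}. We write $e=b_{n,n}$ and $e'=b_{n-1,n-1}$.
\item The tree $A$, with one edge from $b_{c+1,c+1}$ to a node of depth $t$.
\item For $4\le j\le c$, a set $C_j=\set j\times\mathbb N$, all of whose worlds are adjacent to $b_{j,1}$. For all $x\in\mathbb N$ and $0\le i\le k$, there are edges
\[
(4,x)\text{ --- }(6+i,x),\qquad (6+i,x)\text{ --- }(5,g_i(x)),\qquad (5,x)\text{ --- }(4,x).
\]
\item If $L_0\neq\KTB$, an irreflexive world whose only neighbor is $h$.
\end{enumerate}
The worlds in parts 1, 2, and 4 are reflexive. A set is \emph{admissible} if its intersection with each $C_j$ is finite or cofinite in $C_j$. We denote $F$ together with these sets by $\mathbb F$.
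\end{definition}

A walk that passes through $C_4,C_{6+i},C_5,C_4$ in this order leads from $(4,x)$ to $(4,g_i(x))$. The lengths of the paths $4,\dots,c$ will serve as labels of the sets $C_j$.

\begin{lemma}\label{lemma:frame}
\begin{enumerate}
\item $\mathbb F$ is a general frame based on a connected $L_0$-frame.
\item Under some admissible valuation, $\varphi$ is false at $x_*$.
\item Every world other than $e$ has distance less than $n$ from $h$. We have $d(e,e')=m$, and all other pairs of worlds have distance less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The frame is connected and serial, and it is reflexive if $L_0=\KTB$. The admissible sets are closed under the Boolean operations. If $X$ is admissible, then $\Diamond X\cap C_j$ is the union of $X\cap C_j$, possibly $C_j$, and finitely many images or preimages of sets $X\cap C_{j'}$ under the identity or some $g_i$. All of these are finite or cofinite.

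2. Give each node of $A$ the valuation of its last world, and make all variables false outside $A$. At a node of depth less than $t$, the last worlds of its successors are exactly the successors of its last world in $M$. By induction, a node of depth $i$ agrees with its last world on all formulas of depth at most $t-i$. Thus $\varphi$ is false at $x_*$.

3. We have $d(h,b_{j,i})=i$, and the worlds of $C_j$ have distance $2$ from $h$. The nodes of $A$ have distance at most $c+2+2t=n-2$ from $h$. So every world outside the paths $n-1$ and $n$ is in $B(h,n-2)$. It follows that two worlds other than $e$ have distance at most $2n-2$. A world $v\neq e'$ either lies on path $n$ or is in $B(h,n-2)$, and in both cases $d(e,v)\le 2n-2$. Finally, $d(e,e')=n+(n-1)$. \qed
\end{proof}

\subsection{Properties of p-morphic images}

We now show that a valuation refuting $\varphi$ must isolate $e$. The argument uses only a few first-order properties of $F$, which we list so that we can apply compactness afterwards.

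\begin{definition}
A \emph{leg of length $j$} in a frame is a sequence $y_0,\dots,y_j$ of distinct reflexive worlds such that $B(y_0,i)=\set{y_0,\dots,y_i}$ for all $i\le j$. It \emph{starts} at $y_0$ and \emph{ends} at $y_j$. A \emph{spider} is a frame with distinguished worlds $h$ and $e$ such that
\begin{enumerate}
\item legs of lengths $1$, $2$, $3$, and $n$ end at $h$, and the last one starts at $e$,
\item every world other than $e$ has distance less than $n$ from $h$,
\item if $L_0\ne\KTB$, then some world has exactly one successor.
\end{enumerate}
\end{definition}

The frame $F$ is a spider: Its paths $1$, $2$, $3$, and $n$, read towards the hub, are legs. A single leg can be folded by a p-morphism, but only if the whole image is a path. The three short legs rule this out.

\begin{lemma}\label{lemma:spider}
Let $f$ be a p-morphism from a spider onto a frame $H$ in which $\varphi$ is not valid. Then $f(v)\neq f(e)$ for all $v\neq e$.
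\end{lemma}

\begin{proof}
Spiders are connected, and so $H$ is connected. For every leg $y_0,\dots,y_j$ we have
\begin{equation}\label{eq:balls}
B(f(y_0),i)=\set{f(y_0),\dots,f(y_i)}\qquad\text{for all }i\le j.
\end{equation}

We first claim that $H$ has at least three worlds. Otherwise, by~\eqref{eq:balls}, $H$ is the image of the leg of length $1$. Then $H$ is reflexive, and so it is $\cl1$ or $\cl2$. Since $\varphi$ is hard, the only possibility is that $H=\cl2$ and $L_0\neq\KTB$. But a world with exactly one successor cannot be mapped to a world of $\cl2$.

Call a leg \emph{straight} if $f$ is injective on it. In this case, \eqref{eq:balls} shows that $f(y_i)$ is the only world at distance $i$ from $f(y_0)$, for each $i\le j$. If a leg is not straight, let $i\le j$ be least with $f(y_i)\in\set{f(y_0),\dots,f(y_{i-1})}$. Then $B(f(y_0),i)=B(f(y_0),i-1)$, so this ball is all of $H$. Thus $H$ has exactly one world at each of the distances $0,\dots,i-1$ from $f(y_0)$, and no others. Hence, if a leg of length $j$ is not straight, then $H$ is a path with at most $j$ worlds, where we ignore loops.

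Suppose that $H$ is a path with $N\ge3$ worlds. Then the legs of lengths $1$ and $2$ are straight. The start of a straight leg is mapped to a world with only one neighbor besides itself, that is, to an end of $H$. So $f(h)$ has distance $1$ from one end of $H$ and distance $2$ from the other, and $N=4$. But then the leg of length $3$ is straight as well, and $f(h)$ has distance $3$ from an end of $H$. This is a contradiction.

Therefore $H$ is not a path, the leg of length $n$ is straight, and $d(f(e),f(h))=n$. For $v\neq e$, we have $d(f(v),f(h))\le d(v,h)<n$. \qed
\end{proof}

The axioms have to be finite, so we need a bound on the formulas that distinguish $e$ from the other worlds. We use the fact that in an $\omega$-saturated model, the relation of satisfying the same modal formulas is a bisimulation~\cite[Proposition 2.54 and Theorem 2.65]{BRV01}.

\begin{lemma}\label{lemma:compactness}
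There is a finite set $\Psi$ of formulas in the variables of $\varphi$ with the following property. In every model on a spider in which $\varphi$ is false somewhere, each world $v\neq e$ disagrees with $e$ on some member of $\Psi$.
\end{lemma}

\begin{proof}
View models as first-order structures with a unary predicate for each variable of $\varphi$, and with constants $h$, $e$, and $v$. One sentence expresses that the frame is a spider, that $\varphi$ is false somewhere, and that $v\neq e$. For each modal formula in these variables, another sentence expresses that $v$ and $e$ agree on it.

If the lemma fails, every finite set of these sentences is satisfiable. Then they all hold in some $\omega$-saturated model. There, modal equivalence is a bisimulation, so the map to the quotient by this equivalence is a p-morphism that preserves the truth values of modal formulas. Its image refutes $\varphi$, and it identifies $v$ with $e$. This contradicts Lemma~\ref{lemma:spider}. \qed
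\end{proof}

\subsection{Encoding the group: The formulas}

Call a valuation on $F$ \emph{refuting} if it makes $\varphi$ false at some world. We do not require it to be admissible. Let $\mathcal T$ be the finite set of conjunctions that contain, for each $\chi\in\Psi$, either $\chi$ or $\neg\chi$. Under a refuting valuation, some member of $\mathcal T$ is true exactly at $e$, but which one depends on the valuation. We remove this dependence by using the fact that only $e$ and $e'$ are at distance $m$.

\begin{definition}
For $i\geq1$ and $4\le j\le c$, let
\begin{align*}
\theta&=\textstyle\bigvee_{\tau\in\mathcal T}\bigl(\dia m\tau\wedge\neg\dia{m-1}\tau\bigr),\\
\eta&=\dia{n-1}\theta\wedge\Diamond\neg\dia{n-1}\theta,\\
\delta_i&=\dia i\eta\wedge\neg\dia{i-1}\eta,\\
\lambda_i&=\delta_1\wedge\Diamond(\delta_2\wedge\Diamond(\delta_3\wedge\dots\wedge\Diamond\delta_i)),\\
\kappa_j&=\delta_2\wedge\neg\Diamond\delta_3\wedge\Diamond(\lambda_j\wedge\neg\lambda_{j+1}).
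\end{align*}
\end{definition}

\begin{lemma}\label{lemma:names}
Under every refuting valuation on $F$, the formula $\eta$ is true exactly at $h$, and $\kappa_j$ is true exactly on $C_j$.
\end{lemma}

\begin{proof}
A world satisfies $\theta$ if and only if, for some $\tau\in\mathcal T$, its distance from the set of $\tau$-worlds is exactly $m$. By Lemma~\ref{lemma:frame}, it is then $e$ or $e'$. By Lemma~\ref{lemma:compactness}, some $\tau$ defines $\set e$, so $e'$ satisfies $\theta$. Hence $\dia{n-1}\theta$ defines either path $n-1$ or the union of the paths $n-1$ and $n$, including $h$ in both cases. The only world of this set with a neighbor outside it is $h$. This proves the claim for $\eta$.

Consequently $\delta_i$ defines the worlds at distance $i$ from $h$. The formula $\lambda_i$ holds at those neighbors of $h$ from which a walk leads through the distances $1,2,\dots,i$. No world of a set $C_j$ has a neighbor at distance $3$. So for $j\le c$, the world $b_{j,1}$ satisfies $\lambda_i$ exactly for $i\le j$. The first worlds of the three longer paths satisfy $\lambda_i$ for all $i\le c+1$, and the irreflexive neighbor of $h$, if present, satisfies only $\lambda_1$.

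Thus for $4\le j\le c$, the formula $\lambda_j\wedge\neg\lambda_{j+1}$ defines $\set{b_{j,1}}$. The neighbors of this world at distance $2$ are $b_{j,2}$ and the worlds of $C_j$. Among them, only $b_{j,2}$ satisfies $\Diamond\delta_3$. \qed
\end{proof}

With these names we can apply the functions $g_i$ to sets of worlds.

\begin{definition}
For $0\le i\le k$, let
\[
T_i\chi=\kappa_4\wedge\Diamond\bigl(\kappa_5\wedge\Diamond(\kappa_{6+i}\wedge\Diamond(\kappa_4\wedge\chi))\bigr).
\]
For words, let $T_\varepsilon\chi=\kappa_4\wedge\chi$ and $T_{a_iu}\chi=T_iT_u\chi$. Let $S=T_0$ and $z=\kappa_4\wedge\neg S\top$.
\end{definition}

In any frame, once the variables of $\varphi$ have values, we regard $z$ as a set and $S$ and $T_u$ as operations on sets. These operations commute with arbitrary unions and preserve admissibility if the values are admissible. Since every $T_vX$ is contained in the set defined by $\kappa_4$, we have $T_{uv}=T_uT_v$ for all words $u$ and $v$.

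In $F$ with a refuting valuation, identify $C_4$ with $\mathbb N$. By Lemma~\ref{lemma:names} and Definition~\ref{def:frame},
\begin{equation}\label{eq:action}
T_iX=g_i(X\cap C_4)\qquad\text{and}\qquad z=\set0 .
\end{equation}
So $S$ shifts by one, and $T_u$ multiplies from the left by the group element $u$.

\subsection{Undecidability and incompleteness}

We can now write down the reduction. Let $r$ and $q$ be variables that do not occur in $\varphi$.

\begin{definition}
For a word $w$, let $\psi_w=\varphi\vee(\alpha_1\wedge\dots\wedge\alpha_6)$, where
\begin{align*}
\alpha_1&=[m]r\to[m+1]r,\\
\alpha_2&=\textstyle\bigwedge_{\rho\in\Delta}[m](T_\rho r\leftrightarrow T_\varepsilon r),\\
\alpha_3&=\dia m(z\wedge\neg T_wz),\\
\alpha_4&=[m]\neg(Sr\wedge S\neg r),\\
\alpha_5&=[m]\bigl((z\vee SSr)\to r\bigr)\to\dia m(r\wedge Sr),\\
\alpha_6&=\dia m\neg\bigl(\Diamond(r\wedge q)\wedge\Diamond(r\wedge\neg q)\wedge\Diamond\neg r\bigr).
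\end{align*}
\end{definition}

The first formula makes $[m]$ a universal modality. The second imposes the relations of $\Gamma$, and the third says that $w$ acts nontrivially. The next two give incompleteness, and the last is needed only for Theorem~\ref{theorem:further}. Only $\alpha_3$ depends on $w$. As $\varphi$ and $\Psi$ are fixed, $\psi_w$ is computable from $w$. Clearly $L_w=L_0\oplus\psi_w$ is contained in $L=L_0\oplus\varphi$.

\begin{lemma}\label{lemma:valid}
If $w\notin U$, then $\psi_w$ is valid in $\mathbb F$. In particular, $\varphi\notin L_w$.
\end{lemma}

\begin{proof}
Let $\varphi$ be false at a world $x$ under an admissible valuation. Then~\eqref{eq:action} applies, and by Lemma~\ref{lemma:frame}, $[m]$ and $\dia m$ range over all worlds. So $\alpha_1$ holds at $x$. The formula $\alpha_2$ holds because $\Delta\subseteq U$. The formula $\alpha_3$ holds because multiplication by an element other than the identity has no fixed point. The formula $\alpha_4$ holds because $g_0$ is injective.

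If the antecedent of $\alpha_5$ holds, then $r$ is true at all even numbers in $C_4$. Being admissible, its value is cofinite in $C_4$ and contains two consecutive numbers. So the consequent holds. Finally, $\alpha_6$ holds because $e$ has only two successors. The last claim follows from Lemma~\ref{lemma:frame}(2). \qed
\end{proof}

For the other direction, we show that the first two formulas have their intended effect in arbitrary general frames.

\begin{lemma}\label{lemma:action}
Let a connected general frame validate $\varphi\vee(\alpha_1\wedge\alpha_2)$. Fix admissible values for the variables of $\varphi$ such that $\varphi$ is false at a world $x$. Then for all admissible sets $X$,
\begin{enumerate}
\item $[m]X$ holds at $x$ if and only if $X=W$,
\item $T_uX=T_\varepsilon X$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r$ does not occur in $\varphi$, both $\alpha_1$ and $\alpha_2$ hold at $x$ for every admissible value of $r$. Suppose that $[m]X$ holds at $x$. Applying $\alpha_1$ successively to $X,[1]X,[2]X,\dots$ shows that $[m+i]X$ holds at $x$ for all $i$. As the frame is connected, $X=W$. The converse is trivial.

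By the first part and $\alpha_2$, the operations $T_\rho$ and $T_\varepsilon$ agree on admissible sets for all $\rho\in\Delta$. Hence $T_{u\rho v}X=T_uT_\rho T_vX=T_uT_\varepsilon T_vX=T_{uv}X$. Every word in $U$ is connected to $\varepsilon$ by such steps. \qed
\end{proof}

\begin{lemma}\label{lemma:collapse}
If $w\in U$, then $\varphi\in L_0\oplus\bigl(\varphi\vee(\alpha_1\wedge\alpha_2\wedge\alpha_3)\bigr)$. In particular, $L_w=L$.
\end{lemma}

\begin{proof}
Suppose that a connected general frame validates this logic and refutes $\varphi$ at $x$. By Lemma~\ref{lemma:action}, $T_wz=T_\varepsilon z=z$. So $\alpha_3$ is false at $x$ as well, a contradiction. \qed
\end{proof}

When $w\notin U$, the word problem can be read off from the logic.

\begin{lemma}\label{lemma:undecidable}
If $w\notin U$, then $L_w$ is undecidable.
\end{lemma}

\begin{proof}
For a word $u$, let $\beta_u=\varphi\vee[m](z\to T_uz)$. If $u\in U$, then by Lemma~\ref{lemma:action}, $\beta_u$ is valid in every connected general frame for $L_w$, and so $\beta_u\in L_w$. If $u\notin U$, take the valuation from Lemma~\ref{lemma:frame}(2). By~\eqref{eq:action}, $z$ and $T_uz$ are different singletons, so $\beta_u$ is false at $x_*$. By Lemma~\ref{lemma:valid}, $\beta_u\notin L_w$. Thus $u\mapsto\beta_u$ reduces $U$ to $L_w$. \qed
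\end{proof}

It remains to show that no Kripke frame can take the place of $\mathbb F$.

\begin{lemma}\label{lemma:incomplete}
For every word $w$, the logics $L_w$ and $L$ have the same Kripke frames.
\end{lemma}

\begin{proof}
Since $L_w\subseteq L$, it suffices to show that every connected Kripke frame for $L_w$ validates $\varphi$. Suppose that $\varphi$ is false at $x$ under some valuation. Then $\alpha_4$ and $\alpha_5$ hold at $x$ for all values of $r$. Lemma~\ref{lemma:action} applies with all sets admissible, so $B(x,m)=W$.

By $\alpha_4$ and monotonicity, $S$ maps disjoint sets to disjoint sets. Let $Z_i=S^iz$. For $j>0$ we have $Z_j\subseteq SW$, so $Z_0$ and $Z_j$ are disjoint by the definition of $z$. Applying $S$ repeatedly shows that all $Z_i$ are pairwise disjoint. Now give $r$ the value $X=Z_0\cup Z_2\cup Z_4\cup\cdots$. Then $z\cup SSX=X$, while $SX=Z_1\cup Z_3\cup\cdots$ is disjoint from $X$. So $\alpha_5$ is false at $x$, a contradiction. \qed
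\end{proof}

By Lemma~\ref{lemma:hard}, the construction applies whenever $L$ is not exceptional. Lemmas~\ref{lemma:valid}, \ref{lemma:collapse}, \ref{lemma:undecidable}, and~\ref{lemma:incomplete} then give the second part of Theorem~\ref{theorem:main}.

\subsection{Interpolation and first-order definability}

We finally prove Theorem~\ref{theorem:further}. Over \logic{K4} and intuitionistic logic, results of this kind are due to Chagrov and Zakharyaschev~\cite{CZ93} and to Chagrova~\cite{Chv91}. It suffices to consider $L_0=\KTB$, since over \KB\ or \KDB\ we can add the conjunct $p\to\Diamond p$ to every axiom.

We take $\varphi=\Box p\to\Box\Box p$, which is hard over \KTB. Then $L=\Sfive$. This logic has Craig interpolation and is Halld\'en complete~\cite[Chapters 14 and 15]{CZ97}, and its Kripke frames are first-order definable.

\begin{proof}[of Theorem~\ref{theorem:further}]
If $w\in U$, then $L_w=\Sfive$. Let $w\notin U$. The logic $L_w$ contains $\varphi\vee\alpha_6$, and the two disjuncts have no common variable. By Lemma~\ref{lemma:valid}, $\varphi\notin L_w$. Also $\alpha_6\notin L_w$, since $L_w\subseteq\Sfive$ and $\alpha_6$ is not valid in $\cl3$. So $L_w$ is not Halld\'en complete.

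An interpolant for $\neg\varphi\to\alpha_6$ would be variable-free, and hence equivalent in \KTB\ to $\top$ or $\bot$. This would put $\alpha_6$ or $\varphi$ into $L_w$. So $L_w$ also lacks interpolation, and both properties are undecidable.

For first-order definability, we replace the last three conjuncts by an induction axiom. Let
\begin{align*}
\alpha_7&=[m]\bigl((z\vee Sr)\to r\bigr)\to[m](\kappa_4\to r),\\
L'_w&=\KTB\oplus\bigl(\varphi\vee(\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\alpha_7)\bigr).
\end{align*}
If $w\in U$, then $L'_w=\Sfive$ by Lemma~\ref{lemma:collapse}. Let $w\notin U$. The proof of Lemma~\ref{lemma:valid} does not use admissibility for $\alpha_1$, $\alpha_2$, or $\alpha_3$. By~\eqref{eq:action}, $\alpha_7$ holds under every refuting valuation. So the Kripke frame $F$ validates $L'_w$.

Fix a value of $p$ that makes $\varphi$ false at $x_*$. Since $C_4$ is infinite, this model has an elementary extension in which $\kappa_4$ is true at a new world. In the extension, $\varphi$ is still false at $x_*$, and every world is in $B(x_*,m)$. Moreover, $z=\set0$ and $S\set x=\set{x+1}$ for each $x$ in the original set $C_4$, as each of these statements is first-order.

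Give $r$ the value $C_4$. Then $z\cup SC_4=C_4$, but the new world falsifies $\kappa_4\to r$. Hence $\varphi\vee\alpha_7$ is false at $x_*$. We have found a frame that is elementarily equivalent to $F$ and does not validate $L'_w$. Therefore the Kripke frames of $L'_w$ are first-order definable if and only if $w\in U$. \qed
\end{proof}

\end{document}
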